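\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title[The least prime with a negative Hecke eigenvalue]{The least prime with a negative Hecke eigenvalue and its average value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\begin{document}

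\begin{abstract}
For a newform $f$ of even weight $k$ on $\Gamma_0(N)$, let $p_f$ be the least prime not dividing $N$ at which the Hecke eigenvalue of $f$ is negative. Assuming the generalized Riemann hypothesis, Voros proved an analogue for $p_f$ of Erd\H{o}s's 1961 theorem on the mean value of the least quadratic nonresidue. We prove such a theorem unconditionally, for all weights and levels: as $kN\to\infty$, the average of $p_f$ is asymptotic to $\sum_{j\ge1}\ell_j(N)/2^j$, where $\ell_j(N)$ is the $j$th prime not dividing $N$. For level $1$, and for prime levels tending to infinity, the limit is Erd\H{o}s's constant $3.67464\ldots$.

There are only about $kN$ forms in the average, so a single form with $p_f$ of size $kN$ would spoil the result. The main step is to show that every newform satisfies
\[ p_f\ll_\epsilon \frac{kN}{(\log kN)^{1-\epsilon}}. \]
\end{abstract}
\maketitle

\section{Introduction}

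Let $H_k(N)$ be the set of normalized newforms of even weight $k\ge2$, level $N$, and trivial character. For $f\in H_k(N)$, write $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$; the Hecke eigenvalues $\lambda_f(n)$ are real. Let $n_f$ be the least positive integer coprime to $N$ with $\lambda_f(n)<0$, and let $p_f$ be the least prime with these properties. Both are analogues of the least quadratic nonresidue, and the generalized Riemann hypothesis implies that both are $O(\log^2 kN)$. Unconditionally, Matom\"aki~\cite{Mat} proved that $n_f\ll(k^2N)^{3/8}$, improving on results of Iwaniec, Kohnen, and Sengupta~\cite{IKS} and of Kowalski, Lau, Soundararajan, and Wu~\cite{KLSW}. As is noted in~\cite{KLSW}, bounds of this quality are not known for $p_f$. The two problems are quite different: a form with $\lambda_f(p)=0$ for all small primes $p$ would have $p_f$ large but $n_f$ small, since $\lambda_f(p^2)=\lambda_f(p)^2-1$ for $p\nmid N$. The methods behind Linnik's theorem give $p_f\ll(kN)^c$ with a large constant $c$ (compare~\cite{LOT}).

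For the least quadratic nonresidue $n_2(p)$, the average order has long been known. Let $\ell_j(N)$ denote the $j$th smallest prime not dividing $N$, and put
\[ \Delta(N)=\sum_{j=1}^\infty\frac{\ell_j(N)}{2^j}. \]
Erd\H{o}s~\cite{Erd} proved that
\begin{equation}\label{eq:erdos}
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{2<p\le x}n_2(p)=\Delta(1)\approx3.67464.
\end{equation}
Voros~\cite{Vor} recently took up the corresponding questions for newforms. That paper computes the mean value of $n_f$, and shows under the generalized Riemann hypothesis that the first prime with a negative eigenvalue has the same mean value as in~\eqref{eq:erdos}.

Our main result determines the average of $p_f$ with no unproved hypothesis, and with no restriction on the level or on the relative sizes of $k$ and $N$.

\begin{thm}\label{thm:mean}
Let $\epsilon>0$. When $kN$ is sufficiently large,
\[ \frac1{\#H_k(N)}\sum_{f\in H_k(N)}p_f=\Delta(N)\bigg(1+O_\epsilon\bigg(\frac1{(\log kN)^{1-\epsilon}}\bigg)\bigg). \]
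\end{thm}

In particular, the average tends to the constant in~\eqref{eq:erdos} when $N=1$ and $k\to\infty$, and also when $N\to\infty$ through the primes, uniformly in $k$. If we let the level run over all positive integers, a different constant appears.

\begin{cor}\label{cor:levels}
For each prime $p$, let $t(p)=p^5/\big(2(p+1)(p^4-1)\big)$. For every fixed even $k\ge2$,
\[ \lim_{x\to\infty}\bigg(\sum_{N\le x}\#H_k(N)\bigg)^{-1}\sum_{N\le x}\sum_{f\in H_k(N)}p_f=\sum_\ell \ell\,t(\ell)\prod_{p<\ell}\big(1-t(p)\big)\approx4.863, \]
where $\ell$ and $p$ run over primes.
\end{cor}

The obstacle to Theorem~\ref{thm:mean} is a pointwise one. Since $\#H_k(N)\asymp k\phi(N)$, the theorem cannot hold (for prime $N$, say) unless \emph{every} form satisfies $p_f=o(kN)$. Comparing the sums $\sum\lambda_f(n)$ and $\sum\lambda_f(n)^2$ by means of convexity bounds leads to $p_f\ll(kN)^{1+\epsilon}$, which just fails. To lower the exponent by that method, one would need a subconvex bound for the adjoint $L$-function of $f$ in both the weight and the level. We do without such a bound and still save nearly a full logarithm.

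\begin{thm}\label{thm:point}
Let $\epsilon>0$. Every $f\in H_k(N)$ satisfies
\[ p_f\ll_\epsilon\frac{kN}{(\log kN)^{1-\epsilon}}. \]
\end{thm}

The proof of Theorem~\ref{thm:point} runs as follows. Suppose that $p_f$ is large. Positivity and subconvexity for $L(s,f)$, combined as in~\cite{IKS,KLSW}, show that the coefficients of $f$ below $p_f$ are very small on average. We draw two conclusions from this. First, the mass of $f$, pushed forward to $\SL_2(\Z)\backslash\mathbb H$, almost avoids a neighborhood of the cusp. Second, the coefficients a little beyond $kN$ are concentrated on small multiples of almost-primes, and this makes the mass spread evenly along low horocycles. The two conclusions are incompatible, because low horocycles pass close to the cusp. The idea of studying the mass of $f$ by sieving shifted convolution sums is Holowinsky's~\cite{Hol}. It was carried over to the level aspect by Nelson~\cite{Nel} and by Nelson, Pitale, and Saha~\cite{NPS}, and we use a local estimate from the latter paper (Proposition~\ref{prop:NPS}).

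To deduce Theorem~\ref{thm:mean}, we follow Erd\H{o}s in treating small, intermediate, and large values of $p_f$ separately. The large values are handled by multiplying a pointwise bound by a count obtained from a zero-density estimate, as Martin and Pollack~\cite{MP} did for Dirichlet characters. Because Theorem~\ref{thm:point} saves less than a logarithm, our zero-density estimate must be log-free (Proposition~\ref{prop:HT}).

\subsection*{Notation}
Throughout, $p$ and $\ell$ denote primes, and
\[ C=kN,\qquad \cL=\log C,\qquad N_0=N\big/\textstyle\prod_{p\mid N}p. \]
Thus $p\mid N_0$ exactly when $p^2\mid N$. We write $\tau$ for the divisor function, $e(x)$ for $e^{2\pi ix}$, and $v\mid N^\infty$ to mean that every prime factor of $v$ divides $N$. A superscript $(N)$ on an Euler product removes the factors at primes dividing $N$. We abbreviate ``complex multiplication'' to CM. Implied constants may depend on $\epsilon$ and on other quantities described as fixed, but never on $k$, $N$, or $f$.

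\section{A bound for $p_f$ valid for every newform}

In this section $f\in H_k(N)$ and $\lambda=\lambda_f$. By Deligne's theorem $|\lambda(n)|\le\tau(n)$, and so for $p\nmid N$,
\begin{equation}\label{eq:detect}
\lambda(p)\ge0\quad\Longrightarrow\quad 2\lambda(p)-\lambda(p^2)=1+\lambda(p)\big(2-\lambda(p)\big)\ge1.
\end{equation}
The adjoint $L$-function $L(s,\Ad f)$ is entire, and it comes from a cuspidal representation of $\GL_3$ unless $f$ has CM~\cite{GJ}. Its local parameters have modulus at most $1$, its coefficient at $p\nmid N$ is $\lambda(p^2)$, its gamma factor is $\Gamma_{\mathbb R}(s+1)\Gamma_{\mathbb C}(s+k-1)$, and its conductor is at most $N^2/N_0$ (see~\cite[\S1.4]{NPS}). The prime number theorems for $L(s,f)$ and $L(s,\Ad f)$, together with~\eqref{eq:detect}, show that $p_f$ exists. We may therefore assume from now on that $C$ is large.

Write $\zeta(s)L(s,\Ad f)=\sum c(n)n^{-s}$, so that $c$ is multiplicative and $c(n)\ll n^\epsilon$. From the identity
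\begin{equation}\label{eq:RS}
\sum_{(n,N)=1}\frac{\lambda(n)^2}{n^s}=\frac{\zeta^{(N)}(s)L^{(N)}(s,\Ad f)}{\zeta^{(N)}(2s)}
\end{equation}
we see that $c(n)\ge\lambda(n)^2$ when $(n,N)=1$, with equality if $n$ is also squarefree. For an $L$-function $L$, put
\[ \|L\|_\sigma=\sup_{t\in\mathbb R}\frac{|L(\sigma+it)|}{(1+|t|)^{10}}. \]

We need two estimates for these $L$-functions. Michel and Venkatesh~\cite[Theorem 1.1]{MV} proved a subconvex bound for $\GL_1$ and $\GL_2$ that is uniform in the analytic conductor. When $f$ has CM, $L(s,\Ad f)$ is a product of $L$-functions of degrees $1$ and $2$. Their theorem and the Phragm\'en--Lindel\"of principle therefore give the first estimate.

\begin{prop}\label{prop:MV}
There is an absolute constant $\delta\in(0,\frac1{10})$ such that $\|L(\cdot,f)\|_\sigma\ll C^{1/2-4\delta}$ for $\frac12\le\sigma\le1$. If $f$ has CM, the same bound holds for $L(\cdot,\Ad f)$.
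\end{prop}

We keep this meaning of $\delta$ for the rest of the paper. The second estimate is due to Hoffstein and Lockhart~\cite{HL} and to Goldfeld, Hoffstein, and Lieman~\cite{GHL}.

\begin{prop}\label{prop:GHL}
We have $L(1,\Ad f)\gg C^{-\epsilon}$. If $f$ does not have CM, then $L(1,\Ad f)\gg1/\cL$.
\end{prop}

Our first lemma shows that eigenvalues which are nonnegative for a long time must be small.

\begin{lem}\label{lem:small}
Fix $\sigma\in(\frac12,1)$. If $0<x\le C$ and $2x<p_f$, then
\[ \sum_{n\le x}|c(n)|\ll x^\sigma C^\epsilon\|L(\cdot,f)\|_\sigma. \]
In particular, for such $x$,
\begin{equation}\label{eq:small}
S(x):=\sum_{\substack{n\le x\\(n,N)=1}}\lambda(n)^2\le\sum_{n\le x}|c(n)|\ll x^{1/2}C^{1/2-2\delta}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda^\flat(n)=\lambda(n)$ if $n$ is squarefree and coprime to $N$, and let $\lambda^\flat(n)=0$ otherwise. Then $\lambda^\flat(n)\ge0$ for $n\le2x$. We have $\sum\lambda^\flat(n)n^{-s}=L(s,f)E(s)$, where
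\[ E(s)=\prod_{p\mid N}\bigg(1-\frac{\lambda(p)}{p^s}\bigg)\prod_{p\nmid N}\bigg(1+\frac{\lambda(p)}{p^s}\bigg)\bigg(1-\frac{\lambda(p)}{p^s}+\frac1{p^{2s}}\bigg) \]
converges absolutely and is $O(N^\epsilon)$ for $\Re s\ge\sigma$. Fix a smooth function $w\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Its Mellin transform is holomorphic for $\Re s>0$ and decays rapidly on vertical lines. By Mellin inversion on the line $\Re s=\sigma$, we have for $0<u\le x$ that
\[ \sum_{n\le u}\lambda^\flat(n)\le\sum_n\lambda^\flat(n)w(n/u)\ll u^\sigma N^\epsilon\|L(\cdot,f)\|_\sigma. \]

Now write $n\le x$ as $n_1n_2$, where $n_2$ is the product of the primes $p\nmid N$ with $p\parallel n$. Then $|c(n)|=|c(n_1)|\lambda^\flat(n_2)^2\ll C^\epsilon\lambda^\flat(n_2)$. Every prime factor of $n_1$ either divides $N$ or occurs at least twice in $n_1$, so the sum of $n_1^{-\sigma}$ over all possible $n_1$ is $O(N^\epsilon)$. Taking $u=x/n_1$ and summing over $n_1$ proves the first assertion. The second follows from Proposition~\ref{prop:MV} with $\sigma=\frac12+\delta$.
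\end{proof}

In the opposite direction, the pole of $\zeta(s)L(s,\Ad f)$ keeps long sums of $c(n)$ from being small. Fix $\sigma\in[\frac12,1)$. Applying Mellin inversion to $\sum c(n)w(2n/x)$ and moving the contour to $\Re s=\sigma$, we find that for all $x>0$,
\begin{equation}\label{eq:large}
xL(1,\Ad f)\ll\sum_{n\le x}|c(n)|+x^\sigma\|L(\cdot,\Ad f)\|_\sigma.
\end{equation}
This already disposes of CM forms and of levels that are far from squarefree.

\begin{lem}\label{lem:easy}
If $f$ has CM, then $p_f\ll C^{1-3\delta}$. If $f$ does not have CM, then $\min\{p_f,C\}\ll C\cL^8N_0^{-4\delta}$.
\end{lem}

\begin{proof}
Take $x=\min\{p_f/3,C\}$. From~\eqref{eq:small} and~\eqref{eq:large},
\[ x^{1/2}L(1,\Ad f)\ll C^{1/2-2\delta}+\|L(\cdot,\Ad f)\|_{1/2}. \]
If $f$ has CM, Propositions~\ref{prop:MV} and~\ref{prop:GHL} give $x\ll C^{1-3\delta}$, and then $x=p_f/3$ because $C$ is large. In general, the Phragm\'en--Lindel\"of principle in the strip $-1/\cL\le\Re s\le1+1/\cL$ gives $\|L(\cdot,\Ad f)\|_{1/2}\ll(C^2/N_0)^{1/4}\cL^3$. So if $f$ does not have CM, then
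\[ x\ll\cL^2\big(C^{1-4\delta}+C\cL^6N_0^{-1/2}\big)\ll C\cL^8N_0^{-4\delta}. \qedhere \]
\end{proof}

To go further, we use the Fourier expansions of $f$ at all the cusps. For $\gamma\in\Gamma_0(N)\backslash\SL_2(\Z)$, the function $f|_k\gamma$ has period $N$. Write
\[ (f|_k\gamma)(z)=\sum_{a\ge1}b_\gamma(a)\Big(\frac aN\Big)^{(k-1)/2}e\Big(\frac{az}N\Big),\qquad \beta(a)=\bigg(\sum_\gamma|b_\gamma(a)|^2\bigg)^{1/2}. \]
What we need to know about $\beta$ comes from the work of Nelson, Pitale, and Saha.

\begin{prop}\label{prop:NPS}
If $v\mid N^\infty$ and $(n,N)=1$, then $\beta(vn)=\beta(v)|\lambda(n)|$. Moreover $\beta(1)\ge1$, and
\[ \sum_{v\mid N^\infty}\frac{\beta(v)^2}{v^{1/2}}\ll N^\epsilon. \]
\end{prop}

\begin{proof}
We explain how to translate from the notation of~\cite{NPS}. Let $W_p$ be the local Whittaker newvector of $f$ with $W_p(1)=1$, and let $\psi(N)=N\prod_{p\mid N}(1+1/p)$ be the number of cosets $\gamma$. With $a=vn$ and $\nu=a/N$, we have $b_\gamma(a)=\nu^{1/2}\prod_pW_p(\operatorname{diag}(\nu,1)\gamma^{-1})$. The primes not dividing $N$ contribute $\lambda(n)n^{-1/2}$ to this product, and so
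\[ \beta(a)^2=\lambda(n)^2\,\psi(N)\frac vN\prod_{p\mid N}\int_{\GL_2(\Z_p)}|W_p(\operatorname{diag}(\nu,1)\kappa)|^2\,d\kappa. \]
The integral at $p$ depends only on $|\nu|_p$, which proves the first assertion. The same formula shows that
\[ \sum_{v\mid N^\infty}\beta(v)^2\Big(\frac vN\Big)^{-s}=\psi(N)J_f(s)\prod_{p\mid N}\sum_{j\ge0}\frac{\lambda(p^j)^2}{p^j}, \]
where $J_f(s)$ is the product of the local Rankin--Selberg integrals of the $L^2$-normalized newvectors, as in~\cite[\S1.3]{NPS}. The last product is bounded, since $\lambda(p^j)^2\le p^{-j}$ for $p\mid N$. The ``local Lindel\"of'' bound proved in that paper (see~\cite[\S1.6]{NPS}) gives $J_f(\frac12)\ll N^{-1/2+\epsilon}$, and the stated estimate follows. Finally, $f$ is an eigenfunction of the Fricke involution, so $|b_\gamma(1)|^2=1/N$ for each of the $N$ cosets with bottom row $(1,j)$, $0\le j<N$.
\end{proof}

(For squarefree $N$ the proposition is elementary: the Atkin--Lehner involutions give $\beta(a)^2=\sum_{d\mid(a,N)}\lambda(a/d)^2$.) Put $Z=\sum_{v\mid N^\infty}\beta(v)^2/v$, so that $Z\ge1$. By Deligne's bound,
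\begin{equation}\label{eq:trivial}
\sum_{a\le x}\beta(a)^2\ll Zx\log^3(2x)\qquad(x\ge1).
\end{equation}

The mass of $f$ is described by the nonnegative $\SL_2(\Z)$-invariant function
\[ F(z)=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\,y^k\sum_\gamma|(f|_k\gamma)(z)|^2\qquad(z=x+iy). \]
Let $\cF$ be the standard fundamental domain and $d\mu=y^{-2}\,dx\,dy$. For $h\in\Z$ and $t>0$, define
\[ V=\int_{\cF}F\,d\mu,\qquad A_h(t)=\int_t^\infty\!\!\int_0^1F(x+iy)e(-hx)\,\frac{dx\,dy}{y^2}. \]
Note that $A_{-h}=\overline{A_h}$, and that for $t\ge1$ the quantity $A_0(t)$ is the mass of the part of $\cF$ above height $t$.

\begin{lem}\label{lem:fourier}
For $h\ge0$ and $t>0$,
\begin{equation}\label{eq:Ah}
|A_h(t)|\ll\sum_{a\ge1}\beta(a)\beta(a+hN)\exp\bigg({-}\frac{(a+hN)t}C\bigg).
\end{equation}
If $f$ does not have CM, then $V\gg ZC\cL^{-1-\epsilon}$.
\end{lem}

\begin{proof}
Let $G(u)=\Gamma(k-1)^{-1}\int_u^\infty y^{k-2}e^{-y}\,dy$. Inserting the factor $e^{(y-u)/k}\ge1$ into the integrand shows that $G(u)\le e^{-u/k}(1-1/k)^{1-k}\le e^{1-u/k}$. Expanding $F$ and integrating term by term, we obtain
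\[ A_h(t)=\sum_{a'-a=hN}\bigg(\sum_\gamma b_\gamma(a')\overline{b_\gamma(a)}\bigg)\bigg(\frac{2\sqrt{aa'}}{a+a'}\bigg)^{k-1}G\bigg(\frac{2\pi(a+a')t}N\bigg), \]
and~\eqref{eq:Ah} follows by the Cauchy--Schwarz inequality.

Unfolding the integral of $F$ against the Eisenstein series for $\SL_2(\Z)$ gives
\[ \frac{\Gamma(s+k-1)}{\Gamma(k-1)}\Big(\frac N{4\pi}\Big)^s\sum_{a\ge1}\frac{\beta(a)^2}{a^s}. \]
The Eisenstein series has residue $3/\pi$ at $s=1$. Hence $V=(k-1)NZR/12$, where $R$ is the residue of~\eqref{eq:RS} at $s=1$. By Proposition~\ref{prop:GHL}, $R\gg L(1,\Ad f)(\phi(N)/N)^4\gg\cL^{-1-\epsilon}$.
\end{proof}

The next lemma is the geometric part of the argument. It says that either $F$ has a fair share of its mass high in the cusp, or $F$ has a large nonconstant Fourier coefficient low down.

\begin{lem}\label{lem:geometry}
Let $Y\ge768$, and put $t_1=1/(384Y)$ and $t_2=1/Y$. Then
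\[ V\ll YA_0(Y/768)+\sup_{h\ge1}\big(|A_h(t_1)|+|A_h(t_2)|\big). \]
\end{lem}

\begin{proof}
We may assume that $A_0(Y/768)\le V/2$. By unfolding, $A_0(t)=\int_{\cF}F(z)n(z,t)\,d\mu$, where $n(z,t)$ counts the pairs $\pm(c,d)$ of coprime integers with $|cz+d|^2<y/t$. Let $z\in\cF$ and $t\le\frac15$. Since $y\ge\sqrt3/2$, counting the possible $d$ for each $c\ge0$ gives
\[ n(z,t)\le1+(ty)^{-1/2}\big(2\sqrt{y/t}+1\big)\le5/t. \]
Suppose also that $y\le1/(4t)$. Then $U=\frac12(ty)^{-1/2}$ and $Uy$ are both at least $1$. Every pair with $1\le c\le U$ and $1\le d\le Uy$ satisfies
\[ |cz+d|^2\le(U/2+Uy)^2+U^2y^2<4U^2y^2=y/t. \]
At least half of these pairs are coprime, because $\sum_pp^{-2}<\frac12$. Thus $n(z,t)\ge U^2y/8=1/(32t)$. The part of $\cF$ below height $1/(4t_1)$ has mass at least $V/2$, and so
\begin{equation}\label{eq:strip}
A_0(t_1)-A_0(t_2)\ge\frac V{64t_1}-\frac{5V}{t_2}=VY.
\end{equation}

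Let $K$ be the function of period $1$ with $K(x)=Y\max\{1-Y|x|,0\}$ for $|x|\le\frac12$. Its Fourier coefficients $\widehat K(h)$ are nonnegative, with $\widehat K(0)=1$ and $\sum_h\widehat K(h)=Y$. By~\eqref{eq:strip},
\begin{align*}
I:=\int_{t_1}^{t_2}\!\!\int_{-1/2}^{1/2}K(x)F(x+iy)\,\frac{dx\,dy}{y^2}&=\sum_h\widehat K(h)\big(A_h(t_1)-A_h(t_2)\big)\\
&\ge VY-Y\sup_{h\ge1}\big(|A_h(t_1)|+|A_h(t_2)|\big).
\end{align*}
On the other hand, $I$ is at most $Y$ times the integral of $F\,d\mu$ over the box $|x|\le1/Y$, $t_1\le y\le t_2$. The map $z\mapsto-1/z$ preserves $F\,d\mu$, and it carries this box into the region where $\Im z\ge Y/768$ and $|\Re z|\le192Y$. Therefore $I\ll Y^2A_0(Y/768)$, which proves the lemma.
\end{proof}

To bound the Fourier coefficients in Lemma~\ref{lem:geometry}, we must understand $\beta(a)$ for $a$ somewhat larger than $C$, where~\eqref{eq:small} does not apply directly. Put
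\[ X=C\cL^3,\qquad M=\cL^4. \]
Let $\cS$ be the set of integers $vmr$ in which $v\mid N^\infty$, $(mr,N)=1$, both $v$ and $m$ are at most $M$, and $r$ has no prime factor up to $C^\delta$. When $p_f$ is large, $\beta$ is concentrated on this sparse set.

\begin{lem}\label{lem:sparse}
If $p_f>2C/\cL$, then $\displaystyle\sum_{a\le X,\ a\notin\cS}\beta(a)^2\ll C^{1-\delta/3}$.
\end{lem}

\begin{proof}
The bound~\eqref{eq:small} is available for $x\le X/M=C/\cL$. Write $a=vn$ with $v\mid N^\infty$ and $(n,N)=1$. By Proposition~\ref{prop:NPS}, the terms with $v>M$ contribute at most
\[ \sum_{v>M}\beta(v)^2S(X/v)\ll N^\epsilon X^{1/2}C^{1/2-2\delta}\ll C^{1-\delta}. \]
The same proposition gives $\sum_{v\le M}\beta(v)^2\ll C^\epsilon$. It therefore suffices to show that $\sum\lambda(n)^2\ll C^{1-\delta/2+\epsilon}$, where the sum is over those $n\le X$ coprime to $N$ whose largest divisor $m$ composed of primes up to $C^\delta$ exceeds $M$.

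Suppose first that some prime power dividing $m$ exceeds $C^\delta$. It cannot be a prime, so $n$ has a squarefull divisor larger than $C^\delta$. There are $O(XC^{-\delta/2})$ such $n$, and their contribution is acceptable by Deligne's bound. In the remaining case, we multiply together the prime powers exactly dividing $m$ until the product first exceeds $M$. This yields a divisor $d$ of $n$ with $M<d\le MC^\delta$ and $(d,n/d)=1$. These $n$ contribute at most
\[ \sum_{M<d\le MC^\delta}\tau(d)^2S(X/d)\ll C^\epsilon X^{1/2}C^{1/2-2\delta}(MC^\delta)^{1/2}\ll C^{1-\delta}. \qedhere \]
\end{proof}

A shift of $\cS$ rarely meets $\cS$ itself, and this gains two logarithms.

\begin{lem}\label{lem:sieve}
Let $C\le x\le X$, and let $l$ be an integer with $1\le|l|\le X$. Then
\[ \sum_{\substack{a\le x\\ a\in\cS,\ a+l\in\cS}}\beta(a)^2\ll Zx\cL^{-2+\epsilon}. \]
\end{lem}

\begin{proof}
Write $a=vmr$ as in the definition of $\cS$. Since $r$ has $O(1)$ prime factors and $m\le\cL^4$, we have $\beta(a)^2\ll\beta(v)^2\cL^{\epsilon/3}$. Also write $a+l=m'r'$, where $m'\le M^2$ and $r'$ has no prime factor up to $C^\delta$.

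Fix $v$, $m$, and $m'$. Then $a$ is confined to at most one residue class modulo $q=\operatorname{lcm}[vm,m']\le M^4$, and $a(a+l)$ has no prime factor in $(M^2,C^\delta]$. No prime in this interval divides $q$, and $x/q\ge C^\delta$. By Brun's sieve~\cite[Theorem 2.2]{HR}, the number of such $a\le x$ is
\[ \ll\frac xq\prod_{\substack{M^2<p\le C^\delta\\ p\nmid l}}\bigg(1-\frac2p\bigg)\ll\frac xq\cdot\frac{(\log\cL)^2}{\cL^2}. \]
Here the condition $p\nmid l$ affects the product by a bounded factor, since it excludes $O(\cL)$ primes, each larger than $\cL^8$. Finally,
\[ \sum_{m'\le M^2}\frac1{\operatorname{lcm}[vm,m']}\ll\frac{\tau(vm)\log\cL}{vm}\ll\frac{\cL^{\epsilon/3}}{vm}, \]
and summing over $m\le M$ and over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
By Lemma~\ref{lem:easy}, we may assume that $f$ does not have CM. Fix $\epsilon\in(0,\frac14)$, and set $Y=\cL^{1-3\epsilon}$ and $T=\cL^{1-4\epsilon}$. We suppose that $p_f>2C/T$ and derive a contradiction for large $C$ by estimating both terms in Lemma~\ref{lem:geometry}.

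For the first term, use~\eqref{eq:Ah} with $h=0$ and $t=Y/768$. By~\eqref{eq:small} and Proposition~\ref{prop:NPS}, the terms with $a\le C/T$ contribute
\[ \ll\sum_{v\mid N^\infty}\beta(v)^2S\Big(\frac C{Tv}\Big)\ll C^{1-\delta}. \]
By~\eqref{eq:trivial}, the other terms contribute $\ll\exp(-Y/(1536T))ZC\cL^3$. Since $Y/T=\cL^\epsilon$, we obtain
\begin{equation}\label{eq:high}
YA_0(Y/768)\ll ZC\cL^{-2}.
\end{equation}

For the second term, let $h\ge1$ and $t\in\{t_1,t_2\}$, so that $1\le1/t\le\cL$. Put $a'=a+hN$ in~\eqref{eq:Ah}. By~\eqref{eq:trivial} and the Cauchy--Schwarz inequality, the terms with $a'>X$ contribute $\ll e^{-\cL^2/2}ZC\cL^4\ll Z$. By the same two inequalities and Lemma~\ref{lem:sparse}, the terms with $a'\le X$ in which $a$ or $a'$ lies outside $\cS$ contribute
\[ \ll\big(C^{1-\delta/3}\cdot ZX\cL^3\big)^{1/2}\ll ZC^{1-\delta/7}. \]
In the remaining terms we have $hN\le X$, and we use $\beta(a)\beta(a')\le\beta(a)^2+\beta(a')^2$. For each $j\ge1$, Lemma~\ref{lem:sieve} with $l=\pm hN$ and $x=\min\{jC/t,X\}$ shows that the terms with $(j-1)C/t<a'\le jC/t$ contribute $\ll je^{-j}Z(C/t)\cL^{-2+\epsilon}$. Summing over $j$ gives
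\begin{equation}\label{eq:low}
|A_h(t)|\ll ZCY\cL^{-2+\epsilon}=ZC\cL^{-1-2\epsilon},
\end{equation}
uniformly in $h$.

Inserting~\eqref{eq:high} and~\eqref{eq:low} into Lemma~\ref{lem:geometry}, we get $V\ll ZC\cL^{-1-2\epsilon}$. For large $C$ this contradicts the lower bound in Lemma~\ref{lem:fourier}. Hence $p_f\le2C/\cL^{1-4\epsilon}$, and the theorem follows because $\epsilon$ is arbitrary.
\end{proof}

\begin{rmk}
The sieve gains two logarithms and the lower bound for $L(1,\Ad f)$ costs one. It is therefore essential that $L(s,\Ad f)$ has no Siegel zero when $f$ does not have CM. For CM forms we have relied on Siegel's theorem through Proposition~\ref{prop:GHL}, so in that case our implied constants are ineffective.
\end{rmk}

\section{The average of $p_f$ for a given weight and level}

Two further results are needed for Theorem~\ref{thm:mean}. The first is the log-free zero-density estimate of Humphries and Thorner~\cite{HT} (see also~\cite{BTZ}). Let $\mathfrak F(Q)$ be the set of cuspidal automorphic representations of $\GL_2$ or $\GL_3$ over $\Q$ with central character of finite order and analytic conductor at most $Q$. Let $N_\pi(\sigma,T)$ count the zeros $\rho$ of $L(s,\pi)$ with $\Re\rho>\sigma$ and $|\Im\rho|\le T$.

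\begin{prop}\label{prop:HT}
There is an absolute constant $c_1\ge1$ such that for $Q,T\ge1$ and $\frac12\le\sigma\le1$,
\[ \sum_{\pi\in\mathfrak F(Q)}N_\pi(\sigma,T)\ll(QT)^{c_1(1-\sigma)}. \]
\end{prop}

Every representation to which we apply this has analytic conductor $O(C^2)$, and we always take $T=C$.

The second result is a standard consequence of the Eichler--Selberg trace formula. One estimates the non-identity terms trivially at each level dividing $N$, and then removes the oldforms; see Serre~\cite[\S\S4--5]{Ser}, and Murty and Sinha~\cite{MS} for explicit estimates. Define the multiplicative function $\psi^*$ by
\begin{equation}\label{eq:psistar}
\sum_{N\ge1}\frac{\psi^*(N)}{N^s}=\frac{\zeta(s-1)}{\zeta(s)\zeta(2s)};
\end{equation}
it satisfies $\phi(N)\ll\psi^*(N)\le\phi(N)$.

\begin{prop}\label{prop:trace}
Let $(n,N)=1$, and let $\square(n)$ be $1$ or $0$ according as $n$ is a square or not. Then
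\[ \sum_{f\in H_k(N)}\lambda_f(n)=\frac{k-1}{12}\psi^*(N)\frac{\square(n)}{\sqrt n}+O(n^3N^{1/2+\epsilon}). \]
In particular, $\#H_k(N)\sim\frac{k-1}{12}\psi^*(N)\gg C/\log\cL$ as $C\to\infty$.
\end{prop}

Proposition~\ref{prop:HT} will count adjoint $L$-functions, so we need to know how many forms can share one.

\begin{lem}\label{lem:twists}
The number of forms in $H_k(N)$ with a given adjoint $L$-function is $O(\tau(N_0))$.
\end{lem}

\begin{proof}
By a theorem of Ramakrishnan~\cite[Theorem 4.1.2]{Ram}, two such forms differ by a twist by a character $\chi$, and comparing central characters gives $\chi^2=1$. If $p^2\nmid N$, the local component at $p$ is unramified or an unramified twist of the Steinberg representation, and twisting it by a ramified character would make the level divisible by $p^2$. So $\chi$ is ramified only at primes dividing $N_0$, and there are $O(\tau(N_0))$ such characters.
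\end{proof}

We begin with the forms for which $p_f$ is at least a fixed power of $C$. The first assertion below is an analogue of Linnik's theorem~\cite{Lin} on primes with a large least nonresidue.

\begin{lem}\label{lem:nonCM}
Fix $\eta\in(0,1)$. The number of non-CM forms $f\in H_k(N)$ with $p_f>C^\eta$ is $O(\tau(N_0))$, and the sum of $p_f$ over these forms is $O(C\cL^{-1+\epsilon})$.
\end{lem}

\begin{proof}
Let $x=C^\eta$. Fix a smooth function $w_0\ge0$ supported on $[\frac12,1]$ with integral $1$, and put $W(s)=\int w_0(u)e^{su}\,du$. Then $W(s)\ll e^{\Re s/2}(1+|s|)^{-2}$ for $\Re s\le0$. For $\pi\in\{f,\Ad f\}$, let $\lambda_\pi(p)$ be the coefficient of $L(s,\pi)$ at $p$, and set
\[ P(\pi)=\frac1{\log x}\sum_{p\nmid N}\lambda_\pi(p)\frac{\log p}p\,w_0\bigg(\frac{\log p}{\log x}\bigg). \]
If $p_f>x$, then~\eqref{eq:detect} and Mertens's theorem give $2P(f)-P(\Ad f)\ge1+o(1)$ as $C\to\infty$. Hence $|P(\pi)|\ge\frac14$ for at least one choice of $\pi$.

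Including higher prime powers and the primes dividing $N$ changes $P(\pi)$ by $o(1)$. Expressing the resulting sum as an integral of $-L'/L(s,\pi)$ and moving the contour to $\Re s=-\frac14$, we obtain
\[ P(\pi)=-\sum_\rho W\big((\rho-1)\log x\big)+o(1), \]
where $\rho$ runs over the nontrivial zeros. Those with $|\Im\rho|>C$ contribute $o(1)$. With $\alpha=1/\log x$, the Hadamard factorization~\cite[Theorem 5.6]{IK} gives
\[ \sum_\rho\frac1{(1+|1-\rho|\log x)^2}\le\alpha\sum_\rho\Re\frac1{1+\alpha-\rho}\ll\alpha\Big(\frac1\alpha+\cL\Big)\ll\frac1\eta. \]
So if $N_\pi(1-B/\cL,C)=0$, then $P(\pi)\ll\eta^{-1}e^{-B\eta/2}+o(1)$. Choosing $B$ large in terms of $\eta$, we conclude that $N_\pi(1-B/\cL,C)\ge1$ whenever $|P(\pi)|\ge\frac14$. By Proposition~\ref{prop:HT} there are $O(1)$ such representations, and Lemma~\ref{lem:twists} gives the first assertion.

For the second, it suffices to show that $\tau(N_0)p_f\ll C\cL^{-1+\epsilon}$ for every non-CM form. If $N_0\le\cL^{3/\delta}$, then $\tau(N_0)\ll\cL^{\epsilon/2}$, and we apply Theorem~\ref{thm:point}. If $N_0>\cL^{3/\delta}$, we note that $p_f\ll C$ by the same theorem. Lemma~\ref{lem:easy} then gives $\tau(N_0)p_f\ll C\cL^8N_0^{-3\delta}\le C/\cL$.
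\end{proof}

This argument does not apply to CM forms, since a zero of a single Dirichlet $L$-function would be shared by many adjoint $L$-functions. For these forms we use the power saving in Lemma~\ref{lem:easy} instead.

\begin{lem}\label{lem:CM}
The sum of $p_f$ over the CM forms in $H_k(N)$ is $O(C^{1-\delta})$.
\end{lem}

\begin{proof}
A CM form $f$ comes from a Hecke character of an imaginary quadratic field, with infinity type determined by $k$. If $-D$ is the discriminant of the field and $\ff$ is the conductor of the character, then $N=D\operatorname{Nm}\ff$. Let $q$ be the positive generator of $\ff\cap\Z$, so that $q\le\operatorname{Nm}\ff\le q^2$. Since $f$ has trivial character, the associated character modulo $\ff$ restricts on $\Z$ to the Kronecker symbol $\chi_{-D}$. It follows that $D\mid q$, and so $D\le N^{1/2}$. There are $O(N^\epsilon)$ pairs $(D,\ff)$. Each admits at most $\operatorname{Nm}\ff/\phi(q)\ll(\operatorname{Nm}\ff)^{1/2}N^\epsilon$ characters modulo $\ff$ with the required restriction. The number of Hecke characters belonging to each of these is at most the class number, which is $O(D^{1/2+\epsilon})$. Thus $H_k(N)$ contains $O(N^{1/2+\epsilon})$ CM forms.

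We have $L(s,\Ad f)=L(s,\chi_{-D})L(s,g)$, where $g$ is a newform of weight $2k-1$ and character $\chi_{-D}$. In particular, $g$ determines $L(s,\Ad f)$. Let $\theta=\delta/(6c_1)$. By Proposition~\ref{prop:HT} and Lemma~\ref{lem:twists}, all but $O(C^{2\delta})$ of the CM forms satisfy $N_f(1-2\theta,C)=N_g(1-2\theta,C)=0$. By Lemma~\ref{lem:easy}, the exceptions contribute $O(C^{1-\delta})$ to our sum.

For the other forms, Littlewood's argument with the Borel--Carath\'eodory and three-circles theorems~\cite[\S14.2]{Tit} shows that $L(s,f)$ and $L(s,g)$ are $O(C^\epsilon)$ when $\Re s=1-\theta$ and $|\Im s|\le C/2$. Using convexity bounds for larger $|\Im s|$ and for $L(s,\chi_{-D})$, we get
\[ \|L(\cdot,f)\|_{1-\theta}\ll C^\epsilon,\qquad\|L(\cdot,\Ad f)\|_{1-\theta}\ll D^{\theta/2}C^\epsilon\le C^{\theta/4+\epsilon}. \]
Now take $\sigma=1-\theta$ and $x=\min\{p_f/3,C\}$ in Lemma~\ref{lem:small} and~\eqref{eq:large}. With Proposition~\ref{prop:GHL}, this gives $x^\theta\ll C^{\theta/4+3\epsilon}$, whence $p_f\ll C^{1/3}$. So these forms contribute $\ll N^{1/2+\epsilon}C^{1/3}\ll C^{1-\delta}$.
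\end{proof}

The smaller values of $p_f$ are governed by the joint distribution of the eigenvalues at small primes. Write $\ell_r=\ell_r(N)$. Since $N$ has $O(\cL)$ prime factors,
\begin{equation}\label{eq:ellr}
\ell_{r+1}\ll(r\cL)^2\qquad(r\ge1).
\end{equation}
Let $\varrho_r$ be the proportion of forms $f\in H_k(N)$ with $p_f>\ell_r$. Estimates like the following appear in~\cite{KLSW,LW,Vor}; we give the proof because we need a relative error term that is uniform in $N$.

\begin{lem}\label{lem:rho}
Fix $\epsilon\in(0,\frac14)$ and an integer $j\ge1$.
\begin{enumerate}
\item If $r\le\cL^\epsilon$, then $\varrho_r=2^{-r}\big(1+O(\cL^{-1+3\epsilon})\big)$.
\item If $\ell_r\le C^{1/(100j)}$, then $\varrho_r\ll r^{-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_m$ be the polynomial with $U_m(2\cos\vartheta)=\sin((m+1)\vartheta)/\sin\vartheta$, so that $\lambda_f(p^m)=U_m(\lambda_f(p))$ for $p\nmid N$. Let $\mu_p$ be the probability measure on $[-2,2]$ given in the coordinate $\vartheta\in[0,\pi]$ by
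\[ d\mu_p=\frac2\pi\cdot\frac{(p+1)\sin^2\vartheta}{(p^{1/2}+p^{-1/2})^2-4\cos^2\vartheta}\,d\vartheta. \]
Its density is bounded uniformly in $p$, it gives mass $\frac12$ to $[0,2]$, and $\int U_m\,d\mu_p=\square(p^m)p^{-m/2}$ (see~\cite[\S2]{Ser}). With $n=\prod_{i\le r}\ell_i^{m_i}$, Proposition~\ref{prop:trace} implies that
\begin{equation}\label{eq:equi}
\frac1{\#H_k(N)}\sum_{f\in H_k(N)}\prod_{i\le r}U_{m_i}(\lambda_f(\ell_i))=\prod_{i\le r}\int U_{m_i}\,d\mu_{\ell_i}+O(n^3C^{-1/3}).
\end{equation}

For (a), let $J=\lfloor\cL^{1-2\epsilon}\rfloor$. Selberg's construction~\cite[Chapter 1]{Mon} provides polynomials $B^-$ and $B^+$ of degree at most $J$ with $B^-\le\mathbf 1_{[0,2]}\le B^+$ on $[-2,2]$ and $\int_0^\pi(B^+-B^-)(2\cos\vartheta)\,d\vartheta\ll1/J$. Thus $\int B^\pm\,d\mu_p=\frac12+O(1/J)$, and the coefficients of $B^\pm$ in the basis $\{U_m\}$ are bounded. Writing $B_i^\pm=B^\pm(\lambda_f(\ell_i))$, we have
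\[ \prod_{i\le r}B_i^+-\sum_{i\le r}(B_i^+-B_i^-)\prod_{\substack{i'\le r\\ i'\ne i}}B_{i'}^+\le\mathbf 1_{p_f>\ell_r}\le\prod_{i\le r}B_i^+. \]
We average both bounds using~\eqref{eq:equi}. Since $rJ\log\cL=o(\cL)$, the sum of the absolute values of the coefficients is $C^{o(1)}$, and by~\eqref{eq:ellr} so is every $n$ that occurs. Hence $\varrho_r=2^{-r}(1+O(r/J))+O(C^{-1/4})$, which implies (a).

For (b), let $P_p=2U_1-U_2+1/p$. This polynomial is uniformly bounded on $[-2,2]$, has mean zero with respect to $\mu_p$, and is at least $1$ on $[0,2]$ by~\eqref{eq:detect}. Therefore
\[ r^{2j}\varrho_r\le\frac1{\#H_k(N)}\sum_{f\in H_k(N)}\bigg(\sum_{i\le r}P_{\ell_i}(\lambda_f(\ell_i))\bigg)^{2j}\ll r^j+r^{2j}\ell_r^{12j}C^{-1/3}. \]
Here we expanded the power and applied~\eqref{eq:equi} with $n\le\ell_r^{4j}$; the main term of a product vanishes unless every index in it is repeated. As $r\le\ell_r\le C^{1/(100j)}$, we have $\ell_r^{12j}C^{-1/3}\le r^{-j}$, and (b) follows.
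\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Fix $\epsilon\in(0,\frac14)$ and an integer $j\ge3+3/\epsilon$, and let $\eta=1/(100j)$. By partial summation,
\begin{align*}
\frac1{\#H_k(N)}\sum_{f\in H_k(N)}p_f&=\ell_1+\sum_{r\ge1}(\ell_{r+1}-\ell_r)\varrho_r,\\
\Delta(N)&=\ell_1+\sum_{r\ge1}(\ell_{r+1}-\ell_r)2^{-r}.
\end{align*}
All terms are nonnegative. By Lemma~\ref{lem:rho}(a), the portions of the two series with $r\le\cL^\epsilon$ differ by $O(\Delta(N)\cL^{-1+3\epsilon})$.

By Lemma~\ref{lem:rho}(b) and~\eqref{eq:ellr}, the terms of the first series with $r>\cL^\epsilon$ and $\ell_r\le C^\eta$ contribute
\[ \ll\cL^2\sum_{r>\cL^\epsilon}r^{2-j}\ll\cL^{-1}. \]
The same bound holds for all the terms of the second series with $r>\cL^\epsilon$.

Finally, by Lemmas~\ref{lem:nonCM} and~\ref{lem:CM}, the terms of the first series with $\ell_r>C^\eta$ contribute at most
\[ \frac1{\#H_k(N)}\sum_{\substack{f\in H_k(N)\\ p_f>C^\eta}}p_f\ll\frac{\log\cL}C\big(C\cL^{-1+\epsilon}+C^{1-\delta}\big)\ll\cL^{-1+2\epsilon}. \]
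Since $\Delta(N)\ge2$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{The least prime with a negative eigenvalue averaged over the level}

By Theorem~\ref{thm:mean} and Proposition~\ref{prop:trace}, the average in Corollary~\ref{cor:levels} is essentially the average of $\Delta(N)$ with the weight $\psi^*(N)$. We first determine how often the small primes divide $N$ under this weighting. For an arithmetic function $g$, write
\[ \langle g\rangle_x=\bigg(\sum_{N\le x}\psi^*(N)\bigg)^{-1}\sum_{N\le x}\psi^*(N)g(N). \]

\begin{lem}\label{lem:levels}
We have $\sum_{N\le x}\psi^*(N)\asymp x^2$ for $x\ge1$. For each fixed positive integer $m$,
\[ \lim_{x\to\infty}\langle\mathbf 1_{(N,m)=1}\rangle_x=\prod_{p\mid m}2t(p). \]
\end{lem}

\begin{proof}
The multiplicative function $g_m(N)=\mathbf 1_{(N,m)=1}\psi^*(N)/N$ takes values in $[0,1]$ and equals $1-1/p$ at each prime $p\nmid m$. Hence $\sum_d|(g_m*\mu)(d)|/d$ converges, and by Wintner's theorem $g_m$ has the positive mean value
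\[ \prod_p\bigg(1-\frac1p\bigg)\sum_{i\ge0}\frac{g_m(p^i)}{p^i}. \]
By partial summation, $\sum_{N\le x}Ng_m(N)$ is asymptotic to $x^2/2$ times this mean value. The ratio of the mean values of $g_m$ and $g_1$ is $\prod_{p\mid m}\big(\sum_i\psi^*(p^i)p^{-2i}\big)^{-1}$. By~\eqref{eq:psistar}, the inner sum equals $(1+p^{-1})(1-p^{-4})=1/(2t(p))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
For fixed $k$ and $N\to\infty$, we have $\#H_k(N)\sim\frac{k-1}{12}\psi^*(N)$ and $\sum_{f\in H_k(N)}p_f\sim\frac{k-1}{12}\psi^*(N)\Delta(N)$. It therefore suffices to find the limit of $\langle\Delta\rangle_x$. Write
\[ \Delta(N)=\sum_\ell\ell\,d_\ell(N),\qquad\text{where}\quad d_\ell(N)=\frac{\mathbf 1_{\ell\nmid N}}2\prod_{p<\ell}\bigg(1-\frac{\mathbf 1_{p\nmid N}}2\bigg). \]
Expanding the product and applying Lemma~\ref{lem:levels}, we see that $\langle d_\ell\rangle_x\to t(\ell)\prod_{p<\ell}(1-t(p))$ for each $\ell$. Moreover $d_\ell(N)\le2^{-\pi(\ell)}\prod_{p<\ell}(1+\mathbf 1_{p\mid N})$, and $\psi^*(N)\le x$ for $N\le x$. So, uniformly in $x$,
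\[ \langle d_\ell\rangle_x\ll\frac{2^{-\pi(\ell)}}x\sum_{N\le x}\prod_{p<\ell}(1+\mathbf 1_{p\mid N})\le2^{-\pi(\ell)}\prod_{p<\ell}\bigg(1+\frac1p\bigg)\ll2^{-\pi(\ell)}\log\ell. \]
The series $\sum_\ell2^{-\pi(\ell)}\ell\log\ell$ converges, and the corollary follows by dominated convergence.
\end{proof}

\begin{rmk}
The choice of sign matters. The trace formula treats positive and negative eigenvalues alike, so the least prime with $\lambda_f(p)>0$ should have the same averages as $p_f$. But Lemma~\ref{lem:small} uses the fact that products of nonnegative numbers are nonnegative, and we have no substitute for it when the eigenvalues at small primes are nonpositive. Our method also gives no asymptotic formula for the average of $p_f^\alpha$ with $\alpha>1$, which would require a power saving in Theorem~\ref{thm:point}.
\end{rmk}

\end{document}
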